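\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Cl{{\rm Cl}}
\def\ct{{\rm ct}}
\def\Disc{{\rm Disc}}
\def\Aut{{\rm Aut}}
\def\Vol{{\rm Vol}}
\def\Prim{{\rm Prim}}
\def\BB{{\mathcal B}}
\def\FF{{\mathcal F}}
\def\RR{{\mathcal R}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\def\Y{{\mathcal Y}}
\def\ZZ{{\mathcal Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\vspace{2ex}}

\title{A short proof of the Davenport--Heilbronn theorems\\ with second order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
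\maketitle

\section{Introduction}

Let $N_3^\pm(X)$ be the number of isomorphism classes of cubic fields $K$ with $0<\pm\Disc(K)<X$. In 1971, Davenport and Heilbronn~\cite{DH} showed that $N_3^\pm(X)$ is asymptotic to an explicit multiple of $X$. The convergence is slow. Datskovsky--Wright~\cite{DW} and Roberts~\cite{Roberts} attributed this to a second term of order $X^{5/6}$, like the one found by Shintani~\cite{Shintani} for binary cubic forms, and Roberts stated a precise conjecture. The first power saving, due to Belabas, Bhargava, and Pomerance~\cite{BBP}, gave an error of $O(X^{7/8+\epsilon})$, which is too large to detect such a term.

The conjecture was then proved in two ways. Bhargava, Shankar, and Tsimerman~\cite{BST} obtained an error of $O(X^{13/16+\epsilon})$ by the geometry of numbers. They average over fundamental domains, smooth and slice the cusp, and rearrange the sieve for maximality by a discriminant-reducing identity. They then treat three ranges of moduli separately, one of them by Fourier analysis. Taniguchi and Thorne~\cite{TT} obtained $O(X^{7/9+\epsilon})$ from Shintani zeta functions. Their argument was simplified, and the error reduced to $O(X^{2/3+\epsilon})$, by Bhargava, Taniguchi, and Thorne~\cite{BTT}. This route rests on the continuation, functional equation, and residues of Shintani zeta functions with congruence conditions, on the Fourier transforms of those conditions, and on a uniform version of Landau's method.

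Our aim is to give a proof that needs none of these tools. Its inputs are the parametrization of cubic rings by binary cubic forms, and Davenport's estimate for the number of lattice points in a region. Put
\[
A^+=\frac1{12},\qquad A^-=\frac14,\qquad
B^+=\frac{4\zeta(1/3)}{5\Gamma(2/3)^3},\qquad B^-=\sqrt3\,B^+ .
\]

\begin{theorem}\label{main}
We have
\[
N_3^\pm(X)=\frac{A^\pm}{\zeta(3)}\,X+\frac{B^\pm}{\zeta(5/3)}\,X^{5/6}+O_\epsilon(X^{3/4+\epsilon}).
\]
\end{theorem}

This is the main theorem of \cite{BST} (Theorem~3 there), with a smaller error term. The method also gives its companion for class groups, \cite[Theorem~4]{BST}.

\begin{theorem}\label{torsion}
Let $D$ run over the discriminants of quadratic fields, and write $\Cl_3(D)$ for the $3$-torsion in the class group. Then
\[
\sum_{0<\pm D<X}\#\Cl_3(D)=(1+4A^\pm)\sum_{0<\pm D<X}1
\;+\;2B^\pm\prod_p\Bigl(1-\frac{p^{1/3}+1}{p(p+1)}\Bigr)X^{5/6}+O_\epsilon(X^{3/4+\epsilon}).
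\]
\end{theorem}

Both results are instances of a count of cubic orders with local conditions. For each prime $p$, let $\Sigma_p$ be a set of isomorphism classes of cubic rings over $\Z_p$ of nonzero discriminant. As in \cite{BST}, call $\Sigma=(\Sigma_p)$ {\it strongly acceptable} if, for each large $p$, the set $\Sigma_p$ consists of all such rings, or of the maximal ones, or of the maximal ones that are not totally ramified. Define
\[
m_p(s)=(1-p^{-s})\sum_{R\in\Sigma_p}\frac{|\Disc(R)|_p}{\#\Aut(R)}\int_{(R/\Z_p)^\Prim}[R:\Z_p[x]]^{1-s}\,dx ,
\]
where $(R/\Z_p)^\Prim$ is the set of elements of $R/\Z_p$ not divisible by $p$, and the Haar measure $dx$ gives it mass~$1$. The following is \cite[Theorem~7]{BST}, again with a smaller error term.

\begin{theorem}\label{general}
Let $\Sigma$ be strongly acceptable. The number $N_3^\pm(\Sigma;X)$ of isomorphism classes of orders $R$ in cubic fields with $0<\pm\Disc(R)<X$ and $R\otimes\Z_p\in\Sigma_p$ for all $p$ satisfies
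\[
N_3^\pm(\Sigma;X)=A^\pm\prod_p m_p(1)\cdot X+B^\pm\prod_p m_p(1/3)\cdot X^{5/6}+O_{\Sigma,\epsilon}(X^{3/4+\epsilon}).
\]
\end{theorem}

The plan is to fix the leading coefficient $a$ of a binary cubic form, to sieve within this slice, and to sum over $a$ only at the very end. The sieve then has no second order term to keep track of.

First, in Section~3, we write the forms in a slice that are nonmaximal at every prime dividing $q$ in terms of about $q$ cosets of lattices of quadratic polynomials. The key observation is that {\it every polynomial in one of these lattices has discriminant divisible by $q^2$}. A short vector must therefore be a multiple of a square. Such vectors are rare, and no lattice has two independent ones. As a result, Davenport's estimate alone handles all $q\le X^{1/4}$, well beyond the critical size $X^{1/6}$.

Second, in Sections~4 and~5, we choose coordinates in which the volume of a slice of a fundamental domain is an explicit integral. An integration by parts sums these volumes and produces both main terms.

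Finally, the density of maximal forms in a slice is $\zeta(2)^{-1}\sum_{m^2\mid a}\mu(m)/m$. Inserting this weight in Section~6 produces the factors $1/\zeta(3)$ and $1/\zeta(5/3)$.

\vspace{.1in}
\noindent{\bf Remark 1.} The closest earlier work is \cite{BST}. Slicing by $a$, and the appearance of $\zeta(1/3)$ from the sum over $a$, come from \S6 of that paper. Our identity (\ref{thicken}) is a discrete form of Bhargava's thickening of the cusp~\cite{dodpf}. Lemmas~\ref{maximal}, \ref{reducible}, and~\ref{uniform} are known, and we include the usual proofs (see \cite{Davenport,DH,BBP,BST}). Cubic forms with a given leading coefficient are also counted in \cite{BHS,ST}, and the density $1-p^{-2}$ in Lemma~\ref{local} is due to Lenstra in the monic case (see~\cite{ABZ}). Averaging the reciprocal of the shortest length over a family of lattices is a familiar device in the study of values of binary forms~\cite{Greaves,Daniel}. What appears to be new is Lemma~\ref{minima}, and its use to sieve one slice at a time.

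\vspace{.1in}
\noindent{\bf Remark 2.} We do not reach the error term of \cite{BTT}, which Ahlquist~\cite{Ahlquist} has recently improved further. Over rational function fields, Kural~\cite{Kural} has obtained the exponent $3/4$, following work of Zhao.

\vspace{.1in}
\noindent{\bf Remark 3.} The proof of Theorem~\ref{main} ends with Section~6. Section~7 is needed only for Theorems~\ref{torsion} and~\ref{general}. Throughout, $q$ is a squarefree positive integer with $\omega(q)$ prime factors, and $\epsilon$ is an arbitrarily small positive number that may change from line to line. Implied constants may depend on $\epsilon$.

\section{The Delone--Faddeev and Davenport--Heilbronn correspondences}

Write $(a,b,c,d)$ for the form $f(x,y)=ax^3+bx^2y+cxy^2+dy^3$, and $V_{\mathcal O}$ for the set of such forms over a ring $\mathcal O$. The group $\GL_2(\mathcal O)$ acts by $\gamma f(x,y)=\det(\gamma)^{-1}f((x,y)\gamma)$. A {\it class} is a $\GL_2(\Z)$-orbit on $V_\Z$; note that $f$ and $-f$ lie in the same class. The content $\ct(f)$ is the greatest common divisor of the coefficients. A {\it cubic ring} over $\mathcal O$ is a commutative $\mathcal O$-algebra that is free of rank~$3$.

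\begin{theorem}[\cite{DF,GGS,GL}]\label{df}
Let $\mathcal O$ be $\Z$, $\Z_p$, or $\F_p$. Attach to a cubic ring $R$ the cubic form $x\mapsto 1\wedge x\wedge x^2$ on $R/\mathcal O$. This gives a bijection from isomorphism classes of cubic rings to $\GL_2(\mathcal O)$-orbits on $V_{\mathcal O}$. It preserves discriminants and identifies automorphism groups with stabilizers. The ring $R(f)$ attached to $f$ has a basis $1,\alpha,\theta$ with
\begin{equation}\label{table}
\alpha\theta=-ad,\qquad \alpha^2=-ac-b\alpha+a\theta,\qquad \theta^2=-bd-d\alpha+c\theta .
\end{equation}
For $\mathcal O=\Z$, it is an order in a cubic field exactly when $f$ is irreducible over $\Q$.
\end{theorem}

Call a primitive vector $P\in\Z^2$ a {\it singular point} of $f\in V_\Z$ at $p$ if $p^2\mid f(P)$ and both partial derivatives of $f$ vanish at $P$ modulo $p$. By Taylor's formula, this depends only on the image of $P$ in $\PP^1(\F_p)$. Thus $(1:0)$ is singular when $p^2\mid a$ and $p\mid b$, while $(r:1)$ is singular when $p^2\mid f(r,1)$ and $p\mid f_x(r,1)$. Let $\W_p$ be the set of forms that are divisible by $p$ or have a singular point at $p$. It is a union of classes.

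\begin{lemma}[Davenport--Heilbronn]\label{maximal}
Suppose $\Disc(f)\ne0$. Then $R(f)$ is nonmaximal at $p$ if and only if $f\in\W_p$.
\end{lemma}

\begin{proof}
Suppose $R(f)$ is a proper subring of $p$-power index in $R(f_1)$. By the theory of elementary divisors, we may choose bases so that $R(f)=\langle1,p^i\alpha,p^j\theta\rangle$ inside $R(f_1)=\langle1,\alpha,\theta\rangle$, with $i\ge j\ge0$ and $i\ge1$. Then
\[
f=p^{-i-j}f_1(p^ix,p^jy)=(p^{2i-j}a_1,\;p^ib_1,\;p^jc_1,\;p^{2j-i}d_1).
\]
If $i=j$ then $p\mid f$, and if $i>j$ then $(1:0)$ is singular. Conversely, every form in $\W_p$ is equivalent to one of this shape, with $f_1$ integral and $(i,j)=(1,1)$ or $(1,0)$. In both cases (\ref{table}) shows that $\langle1,p^i\alpha,p^j\theta\rangle$ is a subring of $R(f_1)$.
\end{proof}

Put $\W_q=\bigcap_{p\mid q}\W_p$. Every form in $\W_q$ has discriminant divisible by $q^2$. Let $\U$ be the set of forms lying in no $\W_p$. Cubic fields then correspond to the irreducible classes in $\U$.

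\section{Local behavior and $p$-adic densities in a slice}

Fix an integer $a\ge1$. For a set $S$ of forms, define its {\it slice}
\[
S(a)=\{(b,c,d):(a,b,c,d)\in S\}.
\]
We regard $g=(b,c,d)$ as the polynomial $bx^2+cx+d$, with discriminant $\Delta(g)=c^2-4bd$ and Euclidean length $|g|$. We write $[S]$ for the indicator function of $S$. All lattices in this section have rank $3$, and $\lambda_1\le\lambda_2$ denote their first two successive minima.

For $0\le r<p$, let
\[
L_r=\{g\in\Z^3:\ p^2\mid g(r),\ p\mid g'(r)\}.
\]
The map $g\mapsto(b,g'(r),g(r))$ is an automorphism of $\Z^3$. Hence $L_r$ has index $p^3$, and the $g$ for which $(r:1)$ is a singular point of $(a,b,c,d)$ form a coset $C_r$ of $L_r$.

\begin{lemma}\label{local}
The function $[\W_p(a)]-\sum_r[C_r]$ is a sum of at most $2p\gcd(a,p)$ terms $\pm[C]$, in which each $C$ is a coset of a sublattice of $p\Z^3$. The density $\nu_p(a)$ of $\W_p(a)$ is given by
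\begin{equation}\label{density}
1-\nu_p(a)=\begin{cases}1-p^{-2}&\text{if }p^2\nmid a,\\ (1-p^{-2})(1-p^{-1})&\text{if }p^2\mid a.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Unless $p$ divides both $a$ and $b$, the form is nonzero modulo $p$ and has at most one multiple root, which is not $(1:0)$. So if $p\nmid a$, then $\W_p(a)$ is the disjoint union of the $C_r$, and has density $p^{-2}$. If $p\mid a$, put $L=\{g:p\mid b\}$. The same remark gives
\[
[\W_p(a)]=\sum_r[C_r]-\sum_r[C_r\cap L]+[\W_p(a)\cap L].
\]
Each $C_r\cap L$ is a coset of $L_r\cap L$, which lies in $p\Z^3$ and has index $p^4$ in $\Z^3$. If $p^2\mid a$, then $\W_p(a)\cap L=L$ is a union of $p^2$ cosets of $p\Z^3$. If $p\,\|\,a$, then $\W_p(a)\cap L=p\Z^3$, because $(1:0)$ is not singular and a nonzero polynomial $cx+d$ over $\F_p$ has no double root. The densities in these two cases are $p^{-2}-p^{-3}+p^{-1}$ and $p^{-2}$.
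\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{minima}
We can write $[\W_q(a)]=\sum_{i\in I}\pm[g_i+\Lambda_i]$, with lattices $\Lambda_i\subset\Z^3$, so that
\[
\#I\ll q^{1+\epsilon}\gcd(a,q),\qquad \lambda_2(\Lambda_i)\ge \frac q3,\qquad
\sum_{i\in I}\frac1{\lambda_1(\Lambda_i)}\ll q^\epsilon\gcd(a,q).
\]
\end{lemma}

\begin{proof}
Multiply together the expressions for $[\W_p(a)]$ from Lemma~\ref{local}, over all $p\mid q$, and apply the Chinese remainder theorem. Each factor has at most $3p\gcd(a,p)$ terms, which gives the first bound.

Since $\Delta(g)=g'(r)^2-4b\,g(r)$, we have $p^2\mid\Delta$ on $L_r$. The same is true on $p\Z^3$. Thus $q^2\mid\Delta$ on every $\Lambda_i$. As $|\Delta(g)|\le2|g|^2$, it follows that
\[
g\in\Lambda_i,\quad |g|<2q/3\qquad\Longrightarrow\qquad\Delta(g)=0 .
\]
If $g,h\in\Lambda_i$ were independent and shorter than $q/3$, then $\Delta$ would vanish at $g$, $h$, and $g+h$, and hence on a plane. This is impossible for a nondegenerate ternary quadratic form, and the second bound follows.

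The lattices with $\lambda_1\ge q/3$ contribute at most $3\,\#I/q$ to the last sum. In each of the others, a shortest vector has discriminant zero. It therefore has the form $g=\pm m(kx+l)^2$ with $m\ge1$ and $\gcd(k,l)=1$, and
\[
m(k^2+l^2)\le|g|<q .
\]
We count the $i$ for which $\Lambda_i$ contains a given such $g$. If $p\nmid m$, then $g$ is nonzero modulo $p$, so it lies in at most one $L_r$ and in no sublattice of $p\Z^3$. If $p\mid m$, we allow all the terms of the factor at $p$. So there are at most $3^{\omega(q)}\gcd(a,q)\gcd(m,q)$ such $i$. The remaining contribution is thus
\[
\ll q^\epsilon\gcd(a,q)\sum_{m<q}\frac{\gcd(m,q)}m\sum_{0<k^2+l^2<q}\frac1{k^2+l^2}\;\ll\; q^{\epsilon}\gcd(a,q),
\]
which is the third bound.
\end{proof}

We use Davenport's estimate~\cite{Lipschitz} in its form for general lattices; see \cite[Theorem~1.3]{BW}.

\begin{proposition}\label{davenport}
Let $\BB$ belong to a fixed semi-algebraic family of bounded subsets of $\R^3$. Suppose that $\BB$ lies in a box with sides of lengths $H_1\le H_2\le H_3$ parallel to the axes. Then, for any lattice $\Lambda$ and any $g\in\R^3$,
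\[
\#\bigl(\BB\cap(g+\Lambda)\bigr)=\frac{\Vol(\BB)}{\det\Lambda}
+O\Bigl(1+\frac{H_3}{\lambda_1(\Lambda)}+\frac{H_2H_3}{\lambda_1(\Lambda)\lambda_2(\Lambda)}\Bigr),
\]
with an implied constant that depends only on the family.
\end{proposition}

Apply this to each coset in Lemma~\ref{minima}. The main terms add up to $\nu_q(a)\Vol(\BB)$, where $\nu_q(a)=\prod_{p\mid q}\nu_p(a)$. The errors add up to $O(q^\epsilon\gcd(a,q)(q+H_3+H_2H_3/q))$. We obtain:

\begin{proposition}\label{slicecount}
If $\BB$ is as in Proposition~$\ref{davenport}$ and $q\le H_2$, then
\[
\#(\BB\cap\W_q(a))=\nu_q(a)\Vol(\BB)+O\bigl(q^{\epsilon-1}\gcd(a,q)H_2H_3\bigr).
\]
\end{proposition}

\section{Binary cubic forms of bounded discriminant}

From now on we fix the sign $\pm$, and put $H=X^{1/4}$. For a union of classes $S$, let $N(S;X)$ be the number of irreducible classes in $S$ with $0<\pm\Disc<X$. It is zero for $X\le1$.

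\subsection{Reduction theory}

For $z=u+iv$ in the upper half plane $\HH$ and $w=s+it\in\C^\times$, put $\xi_z=(x-zy)/\sqrt v$. Define a real form $f_{z,w}$ and two constants by
\[
\begin{array}{llll}
f_{z,w}={\rm Re}(w\xi_z^3),&\quad\kappa=108,&\quad J=36&\quad\text{for the sign }+,\\[.04in]
f_{z,w}={\rm Re}(w\xi_z)\,|\xi_z|^2,&\quad\kappa=4,&\quad J=4&\quad\text{for the sign }-.
\end{array}
\]

\begin{lemma}\label{coords}
The map $(z,w)\mapsto f_{z,w}$ is a bijection from $\HH\times\C^\times$ to the real forms with $\pm\Disc>0$. The group $\SL_2(\R)$ acts by M\"obius transformations on $z$ and by rotations on $w$, and
\begin{equation}\label{jac}
a=s\,v^{-3/2},\qquad|\Disc(f_{z,w})|=\kappa|w|^4,\qquad da\,db\,dc\,dd=J|w|^2\,ds\,dt\,\frac{du\,dv}{v^2}.
\end{equation}
\end{lemma}

\begin{proof}
If $AD-BC=1$ and $z'=(Az+B)/(Cz+D)$, then
\[
\xi_{z'}(Ax+By,\,Cx+Dy)=\frac{|Cz+D|}{Cz+D}\,\xi_z(x,y).
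\]
This describes the action. By moving roots, we see that $\SL_2(\R)$ and the real scalars together act transitively on the forms with $\pm\Disc>0$, so the map is onto. It is one-to-one because $z$ is the root in $\HH$ of the Hessian (sign $+$) or of the form itself (sign $-$), and the form then determines $w$.

The formula for $a$ is clear. In each of the other two formulae, both sides are $\SL_2(\R)$-invariant and homogeneous of degree $4$, so it suffices to check them at $(z,w)=(i,1)$. The form there is $x^3-3xy^2$ or $x^3+xy^2$, of discriminant $108$ or $-4$. Its derivatives in $s,t,u,v$ are, respectively,
\[
\begin{array}{llll}
(1,0,-3,0),&(0,3,0,-1),&(0,-3,0,3),&(-\frac32,0,-\frac32,0);\\[.04in]
(1,0,1,0),&(0,1,0,1),&(0,-3,0,-1),&(-\frac32,0,\frac12,0).
\end{array}
\]
The two determinants have absolute values $36$ and $4$.
\end{proof}

Let $\FF$ be the region $|u|\le\frac12$, $|z|\ge1$, with the boundary points having $u>0$ removed. It meets each $\SL_2(\Z)$-orbit in $\HH$ once, and $\int_\FF v^{-2}du\,dv=\pi/3$. We shall count integral forms in
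\[
\RR=\{f_{z,w}:\ z\in\FF,\ \ \kappa|w|^4<X,\ \ a>0\}.
\]

The cusp of $\FF$ is thin, so we replace each dyadic piece of it by a row of translates. Put $\FF_1=\FF\cap\{v<2\}$, and $\FF_T=\{0\le u<T,\ T\le v<2T\}$ for $T=2,4,8,\dots$. Define $\RR_T$ like $\RR$, with $\FF_T$ in place of $\FF$. For $T\ge2$, each point of $\FF$ with $T\le v<2T$ has exactly $T$ integer translates in $\FF_T$. The substitution $x\mapsto x-y$ takes $f_{z,w}$ to $f_{z+1,w}$, fixes $a$, and preserves volume in each slice. Hence, for any union of classes $S$,
\begin{equation}\label{thicken}
\#(S\cap\RR)=\sum_T\frac{\#(S\cap\RR_T)}T,\qquad \Vol(\RR(a))=\sum_T\frac{\Vol(\RR_T(a))}T,
\end{equation}
where $T$ runs over $1,2,4,\dots$.

On $\FF_T$ the two coefficients of $\xi_z$ are $O(T^{-1/2})$ and $O(T^{1/2})$. So the forms in $\RR_T$ satisfy
\begin{equation}\label{box}
a\ll HT^{-3/2},\qquad b\ll HT^{-1/2},\qquad c\ll HT^{1/2},\qquad d\ll HT^{3/2}.
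\end{equation}
As we only consider $a\ge1$, only $T\ll H^{2/3}$ will occur, and then all four bounds are $\gg1$. In particular,
\begin{equation}\label{trivial}
\#(V_\Z\cap\RR)\ll X,\qquad \sum_{a\ge1}\Vol(\RR(a))\ll X.
\end{equation}
The sets $\RR_T(a)$ belong to a single semi-algebraic family, with parameters $X$, $T$, and $a$.

\subsection{Estimates on reducibility}

\begin{lemma}\label{reducible}
{\rm(i)} The region $\RR$ contains $O(X^{3/4+\epsilon})$ reducible integral forms.

{\rm(ii)} Each irreducible class with $0<\pm\Disc<X$ has between $1$ and $6$ members in $\RR$. All but $O(X^{1/2})$ of these classes have trivial stabilizer and exactly $2$ members in $\RR$.
\end{lemma}

\begin{proof}
(i) By (\ref{box}), the integral forms in $\RR_T$ give $O(H^3)$ triples $(a,b,c)$ and $O(H^3)$ triples $(a,b,d)$. The first bound disposes of the forms with $d=0$. If $d\ne0$, a primitive linear factor $kx+ly$ has $k\mid a$ and $l\mid d$. Given $(a,b,d)$, there are $O(X^\epsilon)$ choices for this factor, and each determines $c$. Now use (\ref{thicken}).

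(ii) The stabilizer of an irreducible form has order $1$ or $3$ by Theorem~\ref{df}, so it lies in $\SL_2(\Z)$. The class therefore splits into two $\SL_2(\Z)$-orbits. Each orbit meets $\RR$, since $a\neq0$ and $-1\in\SL_2(\Z)$ changes the sign of $a$. If it does so at $f_{z,w}$, then the number of its members in $\RR$ is at most the order of the stabilizer of $z$ in $\SL_2(\Z)/\{\pm1\}$. This order is at most $3$. Unless $z=i$ or $z=e^{2\pi i/3}$ it equals $1$, and then the form has trivial stabilizer too. The forms in $\RR$ with these two values of $z$ lie in two planes and have coefficients $O(H)$, so $O(H^2)$ of them are integral.
\end{proof}

Together with (\ref{trivial}), this gives $N(V_\Z;X)\ll X$ for all $X>0$. It also gives
\begin{equation}\label{half}
N_3^\pm(X)=N(\U;X)=\tfrac12\#(\U\cap\RR)+O(X^{3/4+\epsilon}).
\end{equation}

\subsection{A uniformity estimate}

\begin{lemma}\label{uniform}
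We have $N(\W_q;X)\ll 3^{\omega(q)}X/q^2$.
\end{lemma}

\begin{proof}
Let $f\in\W_q$ be irreducible, and write $q=ek$ with $e=\gcd(q,\ct(f))$. Then $f/e$ has a singular point at each $p\mid k$. Since $\SL_2(\Z)$ is transitive on $\prod_{p\mid k}\PP^1(\F_p)$, we may take all these points to be $(0:1)$. Thus
\[
f=e\cdot(a,b,kc,k^2d)=\frac ek\,f_1(x,ky),\qquad\text{where } f_1=(ka,b,c,d)\in V_\Z,
\]
and $\Disc(f)=q^2e^2\,\Disc(f_1)$. So the class of $f$ is obtained by restricting $f_1$ to a sublattice of $\Z^2$ of index $k$ on which it vanishes modulo $k$, and multiplying by $e/k$.

Such a sublattice amounts to a root of $f_1$ in $\PP^1(\F_p)$ for each $p\mid k$. There are at most $3$ roots if $p\nmid f_1$, and $p+1$ otherwise. So there are at most $3^{\omega(q)}m$ sublattices, where $m=\gcd(k,\ct(f_1))$. Counting the classes of $f_1/m$, we get
\begin{equation}\label{descent}
N(\W_q;X)\le3^{\omega(q)}\sum_{e,m\mid q}m\,N\Bigl(V_\Z;\frac X{q^2e^2m^4}\Bigr).
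\end{equation}
The lemma follows from the bound $N(V_\Z;X)\ll X$.
\end{proof}

\section{Volumes of slices and second order terms}

\begin{proposition}\label{volumes}
Uniformly for integers $k\ge1$, we have
\[
\frac1{2\zeta(2)}\sum_{n\ge1}\Vol(\RR(kn))=\frac{A^\pm}k\,X+\frac{B^\pm}{k^{1/3}}\,X^{5/6}+O(X^{3/4}).
\]
\end{proposition}

\begin{proof}
For $0\le s\le1$ let
\[
G(s)=\int_{t^2<1-s^2}(s^2+t^2)\,dt=\tfrac23(1+2s^2)\sqrt{1-s^2},
\]
and let $G(s)=0$ for $s>1$. This function is absolutely continuous. Polar coordinates give, for $\sigma>0$,
\[
\widetilde G(\sigma):=\int_0^1G(s)s^{\sigma-1}ds=\frac1{\sigma+3}\int_{-\pi/2}^{\pi/2}(\cos\phi)^{\sigma-1}d\phi .
\]
In particular, by the beta integral and the duplication and reflection formulae,
\[
\widetilde G(1)=\frac\pi4,\qquad
\widetilde G(1/3)=\frac3{10}\cdot\frac{\Gamma(1/6)\Gamma(1/2)}{\Gamma(2/3)}=\frac{\sqrt3\cdot2^{2/3}\pi^2}{5\,\Gamma(2/3)^3}.
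\]

Put $\ell=(X/\kappa)^{1/4}$. Substituting $s=av^{3/2}$ in (\ref{jac}) and integrating over $t$, we find
\begin{equation}\label{slicevol}
\Vol(\RR(a))=J\ell^3\int_\FF G(av^{3/2}/\ell)\,v^{-1/2}\,du\,dv .
\end{equation}
To sum this over $a$, write $\{x\}$ for the fractional part of $x$, and note that for $h>0$,
\begin{equation}\label{euler}
\sum_{n\ge1}G(nh)=-\int_0^1\lfloor s/h\rfloor\,G'(s)\,ds=\frac\pi{4h}+E(h),\qquad E(h):=\int_0^1\{s/h\}\,G'(s)\,ds .
\end{equation}
The function $E$ is bounded. The classical formula $\int_0^\infty\{x\}x^{-4/3}dx=-3\zeta(1/3)$ \cite[(2.1.5)]{Titchmarsh} and Fubini's theorem give
\begin{equation}\label{muntz}
\int_0^\infty E(h)h^{-2/3}dh=-3\zeta(1/3)\int_0^1s^{1/3}G'(s)\,ds=\zeta(1/3)\,\widetilde G(1/3).
\end{equation}
(This is a case of M\"untz's formula \cite[\S2.11]{Titchmarsh}.)

Now sum (\ref{slicevol}) over $a=kn$, using (\ref{euler}) with $h=kv^{3/2}/\ell$. This gives
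\[
\sum_{n\ge1}\Vol(\RR(kn))=\frac{\pi^2J\ell^4}{12k}+J\ell^3\int_\FF E(kv^{3/2}/\ell)\,v^{-1/2}\,du\,dv .
\]
Enlarge $\FF$ to the whole strip $|u|\le\frac12$, $v>0$. The integral changes by $O(1)$, because $E$ is bounded and $\int_0^1v^{-1/2}dv$ is finite. Since $v^{-1/2}dv=\frac23(\ell/k)^{1/3}h^{-2/3}dh$, formula (\ref{muntz}) yields
\[
\sum_{n\ge1}\Vol(\RR(kn))=\frac{\pi^2J}{12\kappa}\cdot\frac Xk+\frac{2J}{3\kappa^{5/6}}\,\zeta(1/3)\,\widetilde G(1/3)\,\frac{X^{5/6}}{k^{1/3}}+O(X^{3/4}).
\]
The pair $(J/\kappa,\ J/\kappa^{5/6})$ is $(1/3,\ 2^{1/3}/\sqrt3)$ for the sign $+$, and $(1,\ 2^{1/3})$ for the sign $-$. Dividing by $2\zeta(2)=\pi^2/3$ gives the stated constants.
\end{proof}

\section{The sieve, and proof of Theorem~\ref{main}}

By inclusion--exclusion,
\[
\#(\U\cap\RR)=\sum_q\mu(q)\,\#(\W_q\cap\RR).
\]

Consider first the terms with $q>H$. By Lemmas~\ref{reducible}(ii) and~\ref{uniform}, the irreducible forms contribute $O(XH^{\epsilon-1})=O(X^{3/4+\epsilon})$. A form in $\RR$ lies in $O(X^\epsilon)$ of the sets $\W_q$, since $q$ must divide its discriminant. So the reducible forms also contribute $O(X^{3/4+\epsilon})$, by Lemma~\ref{reducible}(i).

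For $q\le H$, we use (\ref{thicken}) and apply Proposition~\ref{slicecount} to each slice $\RR_T(a)$. By (\ref{box}), we may take $H_2\ge H$ and $H_2H_3\ll H^2T^2$. Since $\sum_{a\le Y}\gcd(a,q)\ll Yq^\epsilon$, the total error is
\[
\ll\sum_T\frac1T\sum_{q\le H}q^{\epsilon-1}\cdot HT^{-3/2}\cdot H^2T^2\;\ll\; H^{3+\epsilon}\sum_TT^{-1/2}\;\ll\; X^{3/4+\epsilon}.
\]
Therefore
\[
\#(\U\cap\RR)=\sum_{a\ge1}\Vol(\RR(a))\sum_{q\le H}\mu(q)\nu_q(a)+O(X^{3/4+\epsilon}).
\]
Only $a\ll H$ occur here. Since $\nu_p(a)\le2\gcd(a,p)/p^2$, we have
\[
\sum_{q>H}\nu_q(a)\ll\sum_{e\mid a}e\sum_{q>H,\ e\mid q}q^{\epsilon-2}\ll H^{\epsilon-1}.
\]
By (\ref{trivial}), we may thus extend the sum to all $q$ at a cost of $O(X^{3/4+\epsilon})$. With (\ref{half}), this gives
\begin{equation}\label{sieved}
N_3^\pm(X)=\frac12\sum_{a\ge1}\rho(a)\Vol(\RR(a))+O(X^{3/4+\epsilon}),
\end{equation}
where, by (\ref{density}),
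\[
\rho(a)=\prod_p(1-\nu_p(a))=\frac1{\zeta(2)}\prod_{p^2\mid a}\Bigl(1-\frac1p\Bigr)=\frac1{\zeta(2)}\sum_{m^2\mid a}\frac{\mu(m)}m .
\]
For large $X$, only $m\le H$ occur. Proposition~\ref{volumes} with $k=m^2$ now shows that
\[
N_3^\pm(X)=A^\pm X\sum_{m\le H}\frac{\mu(m)}{m^3}+B^\pm X^{5/6}\sum_{m\le H}\frac{\mu(m)}{m^{5/3}}+O(X^{3/4+\epsilon}).
\]
Completing the two sums costs $O(X^{2/3})$, and Theorem~\ref{main} is proved. \hfill$\Box$

\section{Local conditions, and proofs of Theorems~\ref{torsion} and~\ref{general}}

\subsection{Totally ramified primes}

Let $\Y_p$ be the set of forms that are congruent modulo $p$ to a multiple (possibly zero) of the cube of a linear form. The ring $\F_p[t]/(t^3)$ corresponds to $x^3$ in Theorem~\ref{df}. So a ring $R(f)$ that is maximal at $p$ is totally ramified there exactly when $f\in\Y_p$. Put $\ZZ_p=\W_p\cup\Y_p$, and define $\Y_q$ and $\ZZ_q$ by intersecting over $p\mid q$. The next two lemmas allow us to sieve by $\ZZ_p$ in place of $\W_p$.

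\begin{lemma}\label{localZ}
The first assertion of Lemma~$\ref{local}$ also holds for $\ZZ_p(a)$. The complement of $\ZZ_p(a)$ has density $1-2p^{-2}+p^{-3}$ if $p^2\nmid a$, and $(1-p^{-2})(1-p^{-1})$ if $p^2\mid a$.
\end{lemma}

\begin{proof}
If $p^2\mid a$, then $\ZZ_p(a)=\W_p(a)$. If $p\,\|\,a$, we must add the $p-1$ nonzero residue classes $(0,0,d)$ modulo $p$. If $p\nmid a$, we must add $\sum_r([D_r]-[D_r\cap C_r])$, where $D_r$ is the coset of $p\Z^3$ defined by $f\equiv a(x-ry)^3$. In both of the last two cases, the added density is $p^{-2}-p^{-3}$ and there are $2p$ terms in all besides the $[C_r]$.
\end{proof}

\begin{lemma}\label{tailZ}
We have $\sum_{q>H,\ 3\nmid q}N(\ZZ_q;X)\ll X^{3/4+\epsilon}$.
\end{lemma}

\begin{proof}
Let $n$ run over squarefree integers prime to $3$. We first show, in the manner of Ekedahl~\cite{Ekedahl}, that for all $Q,X>0$,
\begin{equation}\label{eke}
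\sum_{n>Q}N(\Y_n;X)\ll X^\epsilon\bigl(X/Q+X^{3/4}\bigr).
\end{equation}
By (\ref{thicken}) and Lemma~\ref{reducible}(ii), it suffices to prove this bound for the number of pairs $(f,n)$ with $n>Q$ and $f\in\Y_n\cap\RR_T$. For such a pair, $n$ divides $b^2-3ac$, $bc-9ad$, and $\Disc(f)$. There are $O(H^3)$ forms with $b^2=3ac$, and each allows $O(X^\epsilon)$ values of $n$. Any other triple $(a,b,c)$ also allows $O(X^\epsilon)$ values of $n$, and $d$ is then determined modulo $n/\gcd(a,n)$. The squarefree number $\gcd(a,n)$ divides $b^2$, and hence divides $\gcd(a,b)$. So there are $O(1+\gcd(a,b)HT^{3/2}/Q)$ values of $d$. Summing over $a,b,c$ in the ranges (\ref{box}) gives (\ref{eke}).

Now $\ZZ_q$ is the union of the sets $\W_r\cap\Y_n$ over the factorizations $q=rn$. The passage from $f$ to $f_1/m$ in the proof of Lemma~\ref{uniform}, applied to $\W_r$, preserves $\Y_n$. So (\ref{descent}) bounds $N(\W_r\cap\Y_n;X)$ when $q$ and $V_\Z$ are replaced on the right by $r$ and $\Y_n$. Applying (\ref{eke}) with $Q=H/r$, we see that the sum in the lemma is
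\[
\ll X^\epsilon\sum_{r\le X}\Bigl(\frac X{rH}+\frac{X^{3/4}}{r^{3/2}}\Bigr)\ll X^{3/4+\epsilon},
\]
as claimed.
\end{proof}

\subsection{Local masses}

Let $S_p\subset V_{\Z_p}$ be the set of forms whose ring lies in $\Sigma_p$, and let $\rho_p(a)$ be the measure of the slice $S_p(a)\subset\Z_p^3$. Since $S_p$ is stable under multiplication by units, $\rho_p(a)$ depends only on ${\rm ord}_p(a)$. Define $\beta_p$ by $\rho_p(p^j)=\beta_p(0)+\dots+\beta_p(j)$.

\begin{lemma}\label{mass}
Each $\GL_2(\Z_p)$-orbit of nonzero discriminant is open and compact. For $s>0$,
\[
\sum_{j\ge0}\beta_p(j)p^{-js}=(1-p^{-2})\,m_p(s).
\]
\end{lemma}

\begin{proof}
The partial derivatives of $\gamma\mapsto\gamma f$ at the identity are
\[
(2a,b,0,-d),\quad(-a,0,c,2d),\quad(0,3a,2b,c),\quad(b,2c,3d,0),
\]
with determinant $\pm\Disc(f)$. So the Jacobian has absolute value $|\Disc(f)|_p$ throughout $\GL_2(\Z_p)$, which proves the first assertion. Next,
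\[
\sum_j\beta_p(j)p^{-js}=(1-p^{-s})\sum_j\rho_p(p^j)p^{-js}=\frac{1-p^{-s}}{1-p^{-1}}\int_{S_p}|a|_p^{s-1}\,df .
\]
We evaluate the integral one orbit at a time. The group $\GL_2(\Z_p)$ has measure $(1-p^{-1})(1-p^{-2})$, and covers the orbit of $f$ exactly $\#\Aut(R(f))$ times. The first row $x$ of $\gamma$ is uniformly distributed over the primitive vectors. The leading coefficient of $\gamma f$ has absolute value $|f(x)|_p=[R(f):\Z_p[x]]^{-1}$. The formula follows.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

Choose a finite set $P$ of primes, containing $3$, outside which $\Sigma_p$ is of one of the three standard types.

Suppose first that $\Sigma_p$ is a single ring for each $p\in P$. By Lemma~\ref{mass}, the conditions at $P$ are congruences modulo a fixed integer $M$ composed of primes in $P$. Run the sieve of Section~6 on the forms satisfying these congruences, removing $\W_p$, $\ZZ_p$, or nothing at each $p\notin P$, as $\Sigma_p$ dictates. By Lemma~\ref{localZ}, the proof of Lemma~\ref{minima} still applies, and the density removed at $p$ is still at most $2\gcd(a,p)/p^2$. The congruences replace each coset of $\Lambda_i$ by at most $M^3$ cosets of $\Lambda_i\cap M\Z^3$, whose minima are no smaller. So the error bound of Proposition~\ref{slicecount} persists. Lemma~\ref{tailZ} handles the irreducible forms for $q>H$.

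We conclude that (\ref{sieved}) holds for $N_3^\pm(\Sigma;X)$, with
\[
\rho(a)=\prod_p\rho_p(a)=\sum_{k\mid a}\beta(k),\qquad\beta(k)=\prod_p\beta_p({\rm ord}_p(k)).
\]
For $p\in P$ we have $\beta_p(j)=0$ when $j>{\rm ord}_p(M)$. For $p\notin P$, Lemmas~\ref{local} and~\ref{localZ} show that $\beta_p(j)=0$ for $j\ne0,2$, and that $|\beta_p(2)|\le1/p$. Hence $\beta$ is supported on integers $k=k_0m^2$ with $k_0\mid M$ and $m$ prime to $P$, and there $|\beta(k)|\le1/m$. We may therefore apply Proposition~\ref{volumes} and complete the sums as in Section~6. The theorem follows in this case, since Lemma~\ref{mass} gives $\zeta(2)\sum_k\beta(k)k^{-s}=\prod_pm_p(s)$.

Now let $\Sigma_p$ be arbitrary for $p\in P$. There are finitely many maximal cubic rings over $\Z_p$, and both the count and the main terms are additive in $\Sigma_p$. So we may assume, for each $p\in P$, that all rings in $\Sigma_p$ have the same maximal order $O_p$. Let $\Sigma'$ be the collection obtained by replacing these $\Sigma_p$ by $\{O_p\}$, and let $m_p'$ be its local factors. Let $c_p(j)$ be the number of subrings of index $p^j$ in $O_p$ that belong to $\Sigma_p$. Counting all sublattices of $O_p/\Z_p$ gives $c_p(j)\le2p^j$. For $n$ composed of primes in $P$, put $c(n)=\prod_{p\in P}c_p({\rm ord}_p(n))$. Then $\sum_nc(n)n^{-3/2}$ converges.

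Each order counted by $\Sigma$ lies, with such an index $n$, in a unique order satisfying $\Sigma'$. Distinct suborders arising in this way from a given order are nonisomorphic, unless that order has a nontrivial automorphism. So Lemma~\ref{reducible}(ii) gives
\[
N_3^\pm(\Sigma;X)=\sum_nc(n)\Bigl(N_3^\pm(\Sigma';X/n^2)+O\bigl((X/n^2)^{3/4}\bigr)\Bigr).
\]
Insert the formula already proved for $\Sigma'$, which holds trivially when $X/n^2\le1$. The errors sum to $O(X^{3/4+\epsilon})$. It remains to check that, for $p\in P$,
\[
m_p(1)=m_p'(1)\sum_jc_p(j)p^{-2j},\qquad m_p(1/3)=m_p'(1/3)\sum_jc_p(j)p^{-5j/3}.
\]
A ring $R$ of index $p^j$ in $O_p$ occurs $\#\Aut(O_p)/\#\Aut(R)$ times as a subring, and $|\Disc(R)|_p=p^{-2j}|\Disc(O_p)|_p$. This gives the first identity.

For the second, let $f$ be the form of $O_p$. The measure $|f(x)|_p^{-2/3}dx$ on $\Q_p^2\setminus\{0\}$ is invariant under $x\mapsto px$. The sets $(R/\Z_p)^\Prim$ and $(O_p/\Z_p)^\Prim$ are both fundamental domains for this scaling, so they have equal mass. In passing from $O_p$ to $R$, the normalized measure $dx$ is multiplied by $p^j$, and the index of $\Z_p[x]$ is divided by $p^j$. So the integral attached to $R$ in $m_p(1/3)$ is $p^{j}\cdot p^{-2j/3}=p^{j/3}$ times the one attached to $O_p$. This gives the second identity. \hfill$\Box$

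\subsection{Proof of Theorem~\ref{torsion}}

For every $p$, let $\Sigma_p$ consist of the maximal rings that are not totally ramified. By class field theory~\cite{Hasse,DH}, the cubic fields with no totally ramified prime are those whose discriminant is the discriminant $D$ of a quadratic field, and there are $(\#\Cl_3(D)-1)/2$ of them for each $D$. Thus
\[
\sum_{0<\pm D<X}\#\Cl_3(D)=\sum_{0<\pm D<X}1\;+\;2N_3^\pm(\Sigma;X).
\]
Lemmas~\ref{localZ} and~\ref{mass} give $(1-p^{-2})m_p(s)=1-2p^{-2}+p^{-3}-(p^{-1}-p^{-2})p^{-2s}$, so that
\[
m_p(1)=1-\frac1{p^2},\qquad m_p(1/3)=1-\frac{p^{1/3}+1}{p(p+1)} .
\]
Since $\sum_{0<\pm D<X}1=X/(2\zeta(2))+O(X^{1/2})$, the result follows from Theorem~\ref{general}. \hfill$\Box$

\end{document}
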